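# Exponentially convergent $m$-mode construction of the second-order self-force source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second-order self-force calculations need the modes of a source that is quadratic in a singular field. Existing $m$-mode schemes build this source from a four-dimensional puncture of fixed order, and their mode-coupling sums converge as a power law near the particle. We give a construction that converges exponentially and uses no four-dimensional puncture. At each point, two Hankel systems reconstruct the uncomputed modes from the highest computed ones. Every mode of the source, including its singular-singular part, is then a finite sum of known functions. For circular equatorial orbits in Kerr spacetime, we prove that the error relative to the source's natural size is exponentially small in the number of input modes, uniformly up to the particle. This holds for a scalar field and for Lorenz-gauge gravity. For generic orbits, under the usual smoothness assumptions, the same construction attains any prescribed algebraic order. We also give an exact two-dimensional puncture for the scalar modes, with which a two-domain spectral solver converges geometrically without mesh refinement. In the scalar circular problem, tolerance $\epsilon$ therefore requires $O(\log^3(1/\epsilon))$ unknowns. All results are analytical.

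## I. Introduction

Waveform models for extreme-mass-ratio inspirals require the metric through second order in the mass ratio [1]. The second-order field is sourced by $\delta^2G_{\mu\nu}[h,h]$, which is quadratic in the first-order perturbation $h_{\mu\nu}$. Each mode of this source is an infinite sum of products of first-order modes. For azimuthal modes, schematically,

$$
S_m=\sum_{m'}\mathcal D\,[h_{m'},h_{m-m'}], \tag{1}
$$

with $\mathcal D$ a bilinear differential operator. The number of terms needed grows without bound as the particle is approached. Miller, Wardell and Pound [2] identified this problem and dealt with it by splitting the field into a puncture and a residual. The source then has singular-singular (SS), singular-regular (SR) and regular-regular (RR) parts.

Panosso Macedo, Bourg, Pound and Upton [3] combined that strategy with a multi-domain spectral $m$-mode solver, building on Refs. [4–6]. They treated a scalar charge on a circular Schwarzschild orbit, using the puncture of order $n_{\max}$ from Ref. [7]. At resolution $N$, their residual field converges as $N^{-2(n_{\max}+2)}$ and its second radial derivative as $N^{-2n_{\max}}$. For a model source without radial or polar derivatives, they found power-law convergence of the SR and RR sums. They left the SS modes open.

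There has since been considerable progress. Vu et al. [8] obtained exponential convergence in resolution for the scalar Kerr problem, using $hp$ mesh refinement and a four-term puncture. Elliptic solvers now exist for Lorenz-gauge gravity [9]. Leather et al. [10] have computed accurate Kerr $m$ modes for use at second order, and second-order Teukolsky calculations have been carried out in Schwarzschild [11]. These works use punctures of fixed order. The four-dimensional residual field then has finite differentiability, which limits the convergence in $m$ however well each mode is resolved. (We have not been able to consult the Kerr extension [12] of Ref. [3], or the work on source-construction tools mentioned in Ref. [8].)

We remove both power laws found in Ref. [3].

1. **Mode coupling.** Let $\alpha$ measure distance from the particle in the $(r,\theta)$ plane, so that the modes of $\delta^2G_{\mu\nu}$ have natural size $\alpha^{-3}$. From the first-order modes with $|m|\le m_{\max}$ we construct closed-form approximations $\hat S_m$ satisfying
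$$
\sup_{m\in\mathbb Z}|S_m-\hat S_m|\le C\,e^{-c\,m_{\max}}\,\alpha^{-3}. \tag{2}
$$
The positive constants $C,c$ are independent of $\alpha$. This applies to the complete gravitational source for circular equatorial Kerr orbits (Theorem 3).

2. **Resolution.** For the scalar modes we give a puncture whose effective source is analytic. A Galerkin solver on two fixed rectangles then converges geometrically in $N$, together with all derivatives (Theorem 1).

The ingredients have classical precedents. The local form of the field is Hadamard's [13], and the two-dimensional puncture is built from the complex Riemann function of Vekua's theory [14]. Fitting singular functions to the highest Fourier coefficients is due to Eckhoff [15]; see also Refs. [16,17] and the tail fits customary in self-force sums [3,5]. Letting the order of a reconstruction grow with the number of coefficients is familiar from work on the Gibbs phenomenon [18]. The new difficulty here is that two complex branch points merge on the real axis as $\alpha\to0$. We choose a fit that is an orthogonal projection along their branch cuts, and this gives estimates that are uniform through the merger.

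Section II describes the geometry and the singularity. Section III presents the solver and Sec. IV the reconstruction. Section V gives the convergence results, and the appendices contain the longer proofs.

### A. Notation, conventions and definitions

We set $G=c=1$, so that $c$ is free to denote a constant. For a $2\pi$-periodic function,

$$
F_m=[F]_m=\frac1{2\pi}\int_{-\pi}^{\pi}Fe^{-{\rm i}m\psi}d\psi,\qquad \|F\|^2=\sum_m|F_m|^2 .
$$

The symbol $\partial^k$ denotes any coordinate derivative of order $k$. Positive constants $C,c$ may change between lines. They may depend on the orbit, the field, the domains and $k$, but never on mode numbers, truncation parameters or distance from the particle.

## II. Geometrical setup

### A. Boyer–Lindquist coordinates

Consider Kerr spacetime with $|a|<M$, and write $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. The particle follows a timelike circular equatorial geodesic with radius $r_p$, frequency $\Omega$ and four-velocity $u^\mu$. Put $\psi=\varphi-\Omega t$, $X=(r,\theta)$ and $X_p=(r_p,\pi/2)$.

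The field $\Phi(X,\psi)$ of a scalar charge $q$ obeys

$$
\Big[\partial_r\Delta\partial_r+\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+Q\,\partial_\psi^2\Big]\Phi=-\frac{4\pi q}{u^t}\,\delta^2(X-X_p)\,\delta(\psi), \tag{3}
$$

where

$$
Q=\Big(\frac1{\sin\theta}-a\Omega\sin\theta\Big)^2-\frac{[(r^2+a^2)\Omega-a]^2}{\Delta}. \tag{4}
$$

The Killing vector $\partial_t+\Omega\partial_\varphi$ has squared norm $-Q\Delta\sin^2\theta/\Sigma$. Hence $Q>0$ near the orbit, and Eq. (3) is elliptic there.

The Boyer–Lindquist components of a point mass's helically symmetric Lorenz-gauge perturbation obey a system with the same principal part. Its lower-order coefficients are analytic near the orbit, and its source is a constant vector times the same delta function.

We write $F$ for $\Phi$ or for a component of $h_{\mu\nu}$. Our arguments apply to every helically symmetric distributional solution, so they do not depend on boundary conditions or on the choice of completion.

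### B. Particle's frame

#### 1. Circular orbits

After division by $Q$, the principal part of Eq. (3) is that of the product metric

$$
Q\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+d\psi^2 . \tag{5}
$$

Let $\alpha(X)$ be the geodesic distance from $X_p$ in the two-dimensional factor. Near $X_p$, its square is analytic and satisfies

$$
\Delta(\partial_r\alpha^2)^2+(\partial_\theta\alpha^2)^2=4Q\alpha^2,\qquad 
\alpha^2=Q_p\Big[\frac{(r-r_p)^2}{\Delta_p}+\big(\theta-\tfrac\pi2\big)^2\Big]+\dots \tag{6}
$$

The Taylor term of degree $d\ge3$ enters this equation with coefficient $4Q_p(d-1)$, so the convergent series for $\alpha^2$ follows by recursion. Define

$$
\zeta=4\sinh^2\frac\alpha2,\qquad \Gamma=\zeta+2(1-\cos\psi)=2(\cosh\alpha-\cos\psi). \tag{7}
$$

Denominators of this shape are standard in $m$-mode punctures [4,7], with $\zeta$ replaced by a quadratic approximation. With the exact $\zeta$, the zeros $\psi=\pm{\rm i}\alpha$ of $\Gamma$ are the true branch points of the field.

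#### 2. Generic orbits

We also consider an arbitrary timelike geodesic, near a point in the exterior and off the axis. In this case $X=(t,r,\theta)$, and $X_p$ is the projection of that point. We make the usual assumptions that $F$ is smooth off the worldline and that its Detweiler–Whiting regular part [19] is smooth across it.

At fixed $X$, the retarded and advanced times coincide at two complex azimuths $\varphi=\beta(X)\pm{\rm i}\alpha(X)$. Appendix A shows that $\beta$ and $\alpha^2$ are analytic. We set $\psi=\varphi-\beta(X)$ and retain Eq. (7).

#### 3. Structure of the field

**Lemma 1.** Near $(X_p,0)$, the field is $U\Gamma^{-1/2}$ plus a smooth function, with $U$ analytic. Moreover, for real $X$ near $X_p$ and all real $\psi$,

$$
F=F^{\rm c}+E,\qquad F^{\rm c}=\frac1\pi\int_0^Y\frac{f_0(X,y)+\sin\psi\,f_1(X,y)}{y+\Gamma}\frac{dy}{\sqrt y}. \tag{8}
$$

Here $0<Y\le1$. The $f_p$ are bounded and holomorphic for $|y|\le2Y$ and $X$ in a complex neighbourhood of $X_p$. The function $E$ is smooth, including at the particle. For circular orbits $E$ is real analytic.

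The proof is in Appendix A. The functions $U$, $f_p$ and $E$ are used only in the analysis, and the algorithm does not need them.

## III. Multi-domain spectral method

This section concerns the equatorially symmetric scalar field of a circular orbit. Its modes $\phi_m=[\Phi]_m$ obey

$$
\mathcal L_m\phi_m=-\frac{2q}{u^t}\,\delta^2(X-X_p),
$$

where $\mathcal L_m$ is the operator in Eq. (3) with $\partial_\psi^2$ replaced by $-m^2$.

### A. Puncture field and effective source

Introduce

$$
r=M+\sqrt{M^2-a^2}\cosh\xi,\qquad z=\xi-\xi_p+{\rm i}\big(\theta-\tfrac\pi2\big),\qquad J=\sqrt{\sinh\xi\,\sin\theta}.
$$

Then $dr=\sqrt\Delta\,d\xi$ and $\partial_r\Delta\partial_r=(\sinh\xi)^{-1}\partial_\xi\sinh\xi\,\partial_\xi$. It follows that

$$
J\mathcal L_mJ^{-1}=4\partial_z\partial_{\bar z}-P_m,\qquad P_m=m^2Q-\frac1{4\sinh^2\xi}-\frac1{4\sin^2\theta}. \tag{9}
$$

The exterior, without the axis, is the convex half-strip $\mathcal H=\{{\rm Re}\,z>-\xi_p,\ |{\rm Im}\,z|<\pi/2\}$. Replace $\bar z$ by an independent variable $w$, so that $\xi=\xi_p+(z+w)/2$ and $\theta=\pi/2+(z-w)/(2{\rm i})$. For $z,w\in\mathcal H$ we have ${\rm Re}\,\xi>0$ and $0<{\rm Re}\,\theta<\pi$. Thus $P_m$ is holomorphic on $\mathcal H\times\mathcal H$.

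The Riemann function is defined by

$$
V_m(z,w)=1+\frac{zw}4\int_0^1\!\!\int_0^1(P_mV_m)(sz,s'w)\,ds\,ds' . \tag{10}
$$

Take a compact convex $K\subset\mathcal H$ containing $0$. On $K\times K$, the $j$th term of the iteration of Eq. (10) is at most $(|zw|\sup|P_m|/4)^j/(j!)^2$. Since $\sup|P_m|\le C(1+m^2)$, the iteration converges throughout $\mathcal H\times\mathcal H$, and

$$
|V_m|\le Ce^{C|m|}\quad\text{on compact sets}. \tag{11}
$$

The limit satisfies $4\partial_z\partial_wV_m=P_mV_m$ and $V_m(z,0)=V_m(0,w)=1$.

Our puncture is

$$
\phi^{\mathcal P}_m=-\frac{c_p}{J}\,V_m(z,\bar z)\log|z|^2,\qquad c_p=\frac{qJ_p}{2\pi u^t\sqrt{\Delta_p}} . \tag{12}
$$

To find its effective source, note that on $w=\bar z$,

$$
(4\partial_z\partial_{\bar z}-P_m)\big(V_m\log|z|^2\big)=4\pi\delta(\xi-\xi_p)\,\delta\big(\theta-\tfrac\pi2\big)+\frac{4\partial_zV_m}{w}+\frac{4\partial_wV_m}{z}.
$$

The delta term reproduces the particle source. Differentiating Eq. (10) evaluates the other two terms. The residual $\phi^{\mathcal R}_m=\phi_m-\phi_m^{\mathcal P}$ therefore obeys

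$$
\mathcal L_m\phi^{\mathcal R}_m=S^{\rm eff}_m=\frac{c_p}{J}\int_0^1\big[(P_mV_m)(z,s\bar z)+(P_mV_m)(sz,\bar z)\big]\,ds . \tag{13}
$$

This source is analytic at the particle, and evaluating it involves no cancellation of divergent terms. Equation (12) is not a mode of the Detweiler–Whiting field. We use it only to compute $\phi_m$.

### B. Spectral solver

Choose a shell $r_-\le r\le r_+$ outside the horizon, with $r_p$ in its interior, on which $Q>0$. Such shells exist, because $|a\Omega|<1$ for circular geodesics and hence $Q(r,\theta)\ge Q(r,\pi/2)$. As in Ref. [3], the values of $\phi_m$ at $r_\pm$ are supplied externally.

Fix $0<\theta_0<\pi/2$ and define

$$
\mathcal D_1=[r_-,r_+]\times[0,\theta_0],\qquad \mathcal D_2=[r_-,r_+]\times[\theta_0,\pi/2].
$$

The unknown $\Psi_m$ equals $\phi_m$ on $\mathcal D_1$ and $\phi^{\mathcal R}_m$ on $\mathcal D_2$.

We absorb the jump and the boundary data into a known function $g=g_1+g_2$. Take $g_1=(\theta/\theta_0)\phi^{\mathcal P}_m(r,\theta_0)$ on $\mathcal D_1$ and $g_1=0$ on $\mathcal D_2$. Let $g_2$ interpolate linearly in $r$ between the values of $\Psi_m-g_1$ at $r_\pm$. Then $v=\Psi_m-g$ is continuous and vanishes at $r_\pm$. For $m\ne0$ it also vanishes on the axis.

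Let $\mathcal V_N$ consist of the functions with these same properties that are polynomials of degree at most $N$ in each variable on each rectangle. Define

$$
\mathcal B(v,\chi)=\sum_{i=1}^2\int_{\mathcal D_i}\big(\Delta\,v_{,r}\bar\chi_{,r}+v_{,\theta}\bar\chi_{,\theta}+m^2Qv\bar\chi\big)\sin\theta\,dr\,d\theta .
$$

The approximation is $\Psi_{m,N}=g+v_N$, where $v_N\in\mathcal V_N$ satisfies, for all $\chi\in\mathcal V_N$,

$$
\mathcal B(g+v_N,\chi)=\sin\theta_0\int_{r_-}^{r_+}(\bar\chi\,\partial_\theta\phi_m^{\mathcal P})\big|_{\theta_0}dr-\int_{\mathcal D_2}S_m^{\rm eff}\bar\chi\sin\theta\,dr\,d\theta . \tag{14}
$$

Integration by parts shows that $\Psi_m$ satisfies the same identity. The form $\mathcal B$ is positive definite on $\mathcal V_N$, so $v_N$ exists and is unique.

## IV. Reconstruction from finitely many modes

We return to a general field $F$. Its modes may come from any solver.

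### A. Fit to the highest modes

Choose integers $n\ge1$ and $L\ge5n$, and put $m_{\max}=L+n-1$. At a point $X$ with $\alpha>0$, determine

$$
A=\sum_{j=0}^{n-1}(A_{0j}+A_{1j}\sin\psi)\,\Gamma^j
$$

from the $2n$ conditions

$$
\big[\Gamma^l\,(F-A\Gamma^{-1/2})\big]_{\pm L}=0,\qquad l=0,\dots,n-1. \tag{15}
$$

Since $[\Gamma F]_m=(2+\zeta)F_m-F_{m-1}-F_{m+1}$, only modes with $L-n<|m|\le m_{\max}$ enter.

Write $H_j=[\Gamma^{j-1/2}]_L$ and use $\partial_\psi\Gamma=2\sin\psi$. The conditions separate into two Hankel systems:

$$
\begin{aligned}
\sum_jH_{j+l}\,A_{0j}&=\tfrac12\big([\Gamma^lF]_L+[\Gamma^lF]_{-L}\big),\\
\sum_j\frac{L\,H_{j+l+1}}{2j+2l+1}\,A_{1j}&=\tfrac1{2{\rm i}}\big([\Gamma^lF]_L-[\Gamma^lF]_{-L}\big).
\end{aligned} \tag{16}
$$

Appendix C shows that they are nonsingular. Their entries follow from the binomial expansion of $\Gamma=e^\alpha(1-e^{-\alpha+{\rm i}\psi})(1-e^{-\alpha-{\rm i}\psi})$. For real $\nu$ and $m\ge0$, it gives

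$$
[\Gamma^{-\nu}]_{\pm m}=e^{-(m+\nu)\alpha}\,\frac{(\nu)_m}{m!}\;{}_2F_1(\nu,\nu+m;m+1;e^{-2\alpha}). \tag{17}
$$

The reconstructed field keeps the computed modes and takes all others from the fit:

$$
\hat F=A\,\Gamma^{-1/2}+B,\qquad B=\sum_{|m|\le m_{\max}}[F-A\Gamma^{-1/2}]_m\,e^{{\rm i}m\psi}. \tag{18}
$$

Derivatives of $A_{pj}$ are found by differentiating Eq. (16), using $\partial_\zeta[\Gamma^{-\nu}]_m=-\nu[\Gamma^{-\nu-1}]_m$. They require only the modes and their derivatives at the same point $X$.

### B. Modes of the source

A *quadratic source of order $k$* is a finite sum

$$
S=\sum T(X)\,\partial^jF\,\partial^{l}F',\qquad j+l\le k, \tag{19}
$$

with bounded coefficients $T$ and field components $F,F'$. Near the particle, the components of $\delta^2G_{\mu\nu}$ have this form with $k=2$. The corresponding second-order Teukolsky source has $k=4$.

Let $\hat S$ be Eq. (19) evaluated on the reconstructed fields. Because $A$ and $B$ are trigonometric polynomials,

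$$
\hat S=W^{\rm SS}\,\Gamma^{-k-1}+W^{\rm SR}\,\Gamma^{-k-1/2}+W^{\rm RR},
$$

where the $W$'s are trigonometric polynomials given by the product rule. Hence

$$
\hat S_m=\sum_{m'}\Big(W^{\rm SS}_{m'}\,[\Gamma^{-k-1}]_{m-m'}+W^{\rm SR}_{m'}\,[\Gamma^{-k-1/2}]_{m-m'}\Big)+W^{\rm RR}_m . \tag{20}
$$

This sum has $O(m_{\max})$ terms. The SR terms are given by Eq. (17). The SS terms are elementary, since

$$
[\Gamma^{-k-1}]_m=\frac1{k!}\Big(\frac{-1}{2\sinh\alpha}\frac{d}{d\alpha}\Big)^{k}\frac{e^{-|m|\alpha}}{2\sinh\alpha}. \tag{21}
$$

## V. Results

### A. First-order modes

**Theorem 1.** For the solver of Sec. III and every $k\ge0$,

$$
\max_{i=1,2}\ \sup_{\mathcal D_i}|\partial^k(\Psi_m-\Psi_{m,N})|\le C\,e^{C|m|-cN}\qquad(m\in\mathbb Z,\ N\ge2). \tag{22}
$$

The proof is in Appendix B. The supremum includes the particle's position.

For a fixed mode with $\mathcal N\sim N^2$ unknowns, the error is $O(e^{-c\mathcal N^{1/2}})$. It is algebraic in Ref. [3]. The established $hp$ rate for a point singularity in two dimensions, which is the setting of Ref. [8], is $O(e^{-c\mathcal N^{1/3}})$ [20].

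### B. Reconstructed field

We allow for errors in the input. Suppose that $\hat F$ is computed from $F_m+e_m$, and let $e=\sum_{|m|\le m_{\max}}e_me^{{\rm i}m\psi}$. Let $E^>$ be the part of $E$ with $|m|>L-n$. Define

$$
\eta_k=\max_{j\le k}\|\partial^jE^>\|+\max_{j\le k}\alpha^j\|\partial_X^je\|,
$$

$$
\varepsilon_k=L^k\bigg[\Big(\frac{3n}{L\sqrt Y}\Big)^{2n}+\Big(\frac{6L}{n}\Big)^{2n}\eta_k\bigg]. \tag{23}
$$

**Theorem 2.** There is a neighbourhood of $X_p$, independent of $n$ and $L$, in which

$$
\|\partial^k(F-\hat F)\|\le C\,\varepsilon_k\,\alpha^{-k-1/2} \tag{24}
$$

whenever $\alpha>0$, $n\ge1$ and $L\ge5n$.

The proof is in Appendix C.

### C. Calculations at second order

**Theorem 3.** Let $S$ be a quadratic source of order $k$, built from the scalar field or from the Lorenz-gauge metric perturbation. Take the largest $\varepsilon_k$ over the field components. In the neighbourhood of Theorem 2,

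$$
\sup_{m\in\mathbb Z}|S_m-\hat S_m|\le C\,\varepsilon_k(1+\varepsilon_k)\,\alpha^{-k-1}. \tag{25}
$$

For exact input modes, the following rates hold uniformly in $X$.

(a) For a circular equatorial orbit, take $L=\lambda n$ with $\lambda$ any sufficiently large fixed integer. Then $\varepsilon_k\le Ce^{-c\,m_{\max}}$.

(b) For a generic orbit as in Sec. II B 2, and any fixed $n$, $\varepsilon_k\le C_n\,m_{\max}^{\,k-2n}$.

*Proof.* Since $\zeta$ is smooth and nonnegative, $|\partial\zeta|\le C\sqrt\zeta$ locally. Thus $|\partial\Gamma|\le C\sqrt\Gamma$, and Lemma 1 gives $|\partial^jF|\le C\Gamma^{-(j+1)/2}$. Also, $\Gamma\ge\alpha^2+(2\psi/\pi)^2$ for $|\psi|\le\pi$. Therefore $\|\partial^jF\|\le C\alpha^{-j-1/2}$.

By the Cauchy–Schwarz inequality, every mode of $\partial^jF\,\partial^lF'-\partial^j\hat F\,\partial^l\hat F'$ is bounded by

$$
\|\partial^j(F-\hat F)\|\,\|\partial^lF'\|+\|\partial^j\hat F\|\,\|\partial^l(F'-\hat F')\| .
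$$

Theorem 2 now gives Eq. (25).

In case (a), $E$ is real analytic near the compact circle $X=X_p$. It therefore extends holomorphically to a strip in $\psi$, uniformly for nearby $X$. Hence $\eta_k\le Ce^{-\delta(L-n)}$ for some $\delta>0$, and

$$
\varepsilon_k\le C(\lambda n)^k\Big[\Big(\frac{9}{\lambda^2Y}\Big)^n+\big(36\lambda^2e^{-\delta(\lambda-1)}\big)^n\Big].
$$

Both bases are below one for large $\lambda$, and $m_{\max}<(\lambda+1)n$.

In case (b), $E$ is smooth, so $\eta_k$ decays faster than every power of $L$. The first term of Eq. (23) then gives the rate. ∎

Setting $k=2$ in case (a) gives Eq. (2).

The factor $\alpha^{-k-1}$ is the size of the source itself. For example, if $S=(\partial_\psi\Phi)^2$, then $S_0$ is comparable to $\int\psi^2(\alpha^2+\psi^2)^{-3}d\psi\propto\alpha^{-3}$. Every fixed truncation of Eq. (1) gives only $O(\log^2\alpha)$ for this source, so its relative error tends to one at the particle.

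**Corollary.** Consider a scalar charge on a circular equatorial Kerr orbit, and a source (19) with coefficients bounded on the shell. Let $\varrho$ be the coordinate distance from $X_p$. One can obtain every $S_m$ with error at most $\epsilon\,\varrho^{-k-1}$ throughout the shell, using

$$
m_{\max}=O(\log(1/\epsilon)),\qquad N=O(\log(1/\epsilon)).
$$

The first-order problems then contain $O(\log^3(1/\epsilon))$ unknowns in total.

*Proof.* Choose $L$ and $n$ as in Theorem 3(a). By Theorem 1, the input errors contribute at most $Ce^{Cm_{\max}-cN}$ to $\varepsilon_k$. This is exponentially small when $N$ is a sufficiently large multiple of $m_{\max}$.

Outside the neighbourhood of Theorem 2, $\Phi$ is real analytic on a compact set of circles. Its modes and their derivatives decay exponentially and uniformly there, so ordinary truncation at $m_{\max}$ suffices. ∎

## VI. Conclusion

For circular Kerr orbits, the mode-coupling problem can be solved with exponential accuracy, uniformly up to the particle. The only local information needed is the position of the complex singularities. This is determined by the background and the orbit, and it is the same for scalar and gravitational fields. In the scalar case, the Riemann-function puncture also restores geometric convergence of the spectral solver.

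The results have several limitations.

- We have not implemented the scheme or evaluated $Y$, $\delta$ and the other constants, so we make no claim about running times. The estimates assume exact arithmetic, exact integrals and boundary data in Eq. (14), and exact evaluation of $\alpha$, $\beta$ and $V_m$.
- The fit amplifies input errors, by at most the factor shown in Eq. (23). Large $n$ will need extended precision.
- Theorem 1 concerns a scalar Galerkin solver. It does not cover collocation or the Lorenz-gauge system.
- For generic orbits we obtain every algebraic order. The exponential rate would follow from analyticity of $E$, which we have not proved in that case.

Finally, solving the second-order field equation still requires a second-order puncture. After its contribution is subtracted, the absolute error in Eq. (25) is the relevant one. That error remains exponentially small on any grid whose nodes satisfy $\alpha\ge m_{\max}^{-C}$. This includes the Chebyshev–Radau grid of Ref. [3] with $N=O(m_{\max})$.

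## Appendix A: Structure of the field

We use analytic elliptic regularity [21]: if $\mathcal L$ is an elliptic system with analytic coefficients on an open set $O$, and $\mathcal Lv=f$ is analytic, then $v$ is analytic.

Appendix B needs the following uniform version. Given a compact $K\subset O$ and a complex neighbourhood $O'$ of $O$, there are a complex neighbourhood $K'$ of $K$ and a constant $C$ such that

$$
\sup_{K'}|v|\le C\big(\|v\|_{L^2(O)}+\sup_{O'}|f|\big) \tag{A1}
$$

for bounded holomorphic $f$. To see this, note that such pairs $(v,f)$ form a Banach space. It is covered by the closed, convex, symmetric sets on which $\sup_K|\partial^\gamma v|\le j^{|\gamma|+1}\gamma!$ for all multi-indices $\gamma$, with $j=1,2,\dots$. By Baire's theorem, one of these sets contains a ball about zero, which gives Eq. (A1).

### 1. Circular orbits

We give Hadamard's construction in a form that covers systems. In normal coordinates $x$ for the metric (5), the equation is

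$$
\mathcal LF=(g^{ij}\partial_i\partial_j+\mathsf B^i\partial_i+\mathsf C)F=-4\pi\mathsf q\,\delta^3(x),
$$

with analytic matrices $\mathsf B^i,\mathsf C$ and a constant vector $\mathsf q$. The product structure gives $R^2:=|x|^2=\alpha^2+\psi^2$.

Using $g^{ij}x_j=x^i$, we find

$$
\mathcal L(R^{2j-1}U_j)=R^{2j-1}\mathcal LU_j+2(2j-1)R^{2j-3}(x\cdot\partial+j+\mathsf b)U_j,
$$

where $\mathsf b=\frac12(\sum_ig^{ii}-3+\mathsf B^ix_i)$ vanishes at the origin.

Let $U_0$ solve $(x\cdot\partial+\mathsf b)U_0=0$ with $U_0(0)=I$. This is a regular linear ODE along rays, so $U_0$ is holomorphic and invertible on a closed complex ball of some radius $\rho\le1$. Put $U_j=U_0v_j$ and $\mathcal L'=U_0^{-1}\mathcal LU_0$. The series $\sum_jR^{2j-1}U_j$ is a formal solution if $v_0=I$ and

$$
v_j(x)=-\frac1{2(2j-1)}\int_0^1s^{j-1}(\mathcal L'v_{j-1})(sx)\,ds .
$$

Apply Cauchy's estimate $j$ times, reducing the radius by $\rho/(2j)$ each time. On the ball of radius $\rho/2$ this gives

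$$
|v_j|\le \frac{C^j(2j/\rho)^{2j}}{(2j)!}\le\Big(\frac{Ce^2}{\rho^2}\Big)^j .
$$

Thus $\mathcal U=\sum_jR^{2j}U_j$ is analytic near zero, and $\mathcal L(\mathcal U/R)=0$ off the origin.

As a distribution, $\mathcal L(\mathcal U/R)$ is $-4\pi I\delta^3$ plus a locally integrable function, which must therefore vanish. Hence $F-\mathcal U\mathsf q/R$ solves the homogeneous system and is analytic.

Finally, $\Gamma=4\sinh\frac{\alpha+{\rm i}\psi}2\sinh\frac{\alpha-{\rm i}\psi}2$. So $\Gamma/R^2$ is analytic in $(\alpha^2,\psi^2)$ and equals one at the origin. This proves the local form in Lemma 1, with an analytic remainder. Along the rest of the circle $X=X_p$, $F$ is analytic by elliptic regularity.

### 2. Generic orbits

The Detweiler–Whiting singular field has the form [19]

$$
F^{\rm S}(x)=\sum_\pm\frac{\mathsf U(x,\tau_\pm)}{|\partial_\tau\sigma(x,\tau_\pm)|}+\int_{\tau_-}^{\tau_+}\mathsf V(x,\tau)\,d\tau .
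$$

Here $\sigma$ is Synge's function between $x$ and the worldline point at proper time $\tau$, and $\tau_\pm$ are its zeros. The functions $\mathsf U,\mathsf V$ are Hadamard coefficients contracted with the particle's source. They are analytic near coincidence in an analytic spacetime [13,22].

On the worldline, $\sigma$ has a double zero in $\tau$. By Weierstrass preparation, it is a positive analytic multiple of $D(x)-[\tau-\tau_0(x)]^2$, with $D$ and $\tau_0$ analytic. Thus $\tau_\pm=\tau_0\pm\sqrt D$. The product $\sqrt D\,F^{\rm S}$ is analytic and even in $\sqrt D$, and so is analytic in $x$.

To leading order $D$ is the squared orthogonal distance from the worldline. It therefore has a double zero in $\varphi$ at the particle. A second preparation writes it as a positive analytic multiple of $(\varphi-\beta)^2+\alpha^2$, with $\beta(X)$ and $\alpha^2(X)\ge0$ analytic. The local form follows as before.

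### 3. Integral representation

Split $U=U_{\rm e}+\sin\psi\,U_{\rm o}$, with both coefficients even in $\psi$. They are then analytic in $X$ and $2(1-\cos\psi)=\Gamma-\zeta$. We may write them as $f_0(X,-\Gamma)$ and $f_1(X,-\Gamma)$, with the properties stated in the lemma for small $Y$.

Now use

$$
\Gamma^{-1/2}=\frac1\pi\int_0^\infty\frac{dy}{(y+\Gamma)\sqrt y}. \tag{A2}
$$

For $f=f_p(X,\cdot)$, this gives

$$
\frac{f(-\Gamma)}{\sqrt\Gamma}-\frac1\pi\int_0^Y\frac{f(y)\,dy}{(y+\Gamma)\sqrt y}
=\frac1\pi\int_0^Y\frac{f(-\Gamma)-f(y)}{y+\Gamma}\frac{dy}{\sqrt y}+\frac{f(-\Gamma)}\pi\int_Y^\infty\frac{dy}{(y+\Gamma)\sqrt y}.
$$

The right side is holomorphic for $|\Gamma|<Y$. Hence $E=F-F^{\rm c}$ has the stated regularity at the particle. Elsewhere $\Gamma>0$ and $F^{\rm c}$ is analytic, so $E$ is as regular as $F$. This proves Lemma 1. ∎

## Appendix B: Convergence of the spectral solver

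We first show that $\Psi_m$ extends holomorphically to an $m$-independent neighbourhood of each closed rectangle, with bound $Ce^{C|m|}$.

On $\mathcal D_1$, write the operator in Eq. (3) as

$$
\partial_r\Delta\partial_r+\nabla^2_{S^2}+(Q-\sin^{-2}\theta)\,\partial_\psi^2 .
$$

It is analytic and elliptic across the axis, where the vector $\partial_\psi$ vanishes. Thus $\Phi$ is analytic on the compact set $\mathcal D_1\times S^1$. Integrating over $\psi$ gives the claim, with a bound independent of $m$.

On $\mathcal D_2$, apply Eq. (A1) to the operator in Eq. (3) and the function $\phi_m^{\mathcal R}e^{{\rm i}m\psi}$, on a slightly larger domain. By Eqs. (11) and (13), the right-hand side $S^{\rm eff}_me^{{\rm i}m\psi}$ is bounded by $Ce^{C|m|}$ on a fixed complex neighbourhood. The $L^2$ norm of $\phi_m^{\mathcal R}$ has the same bound, by Eq. (11) and the local square integrability of $\Phi$ and $\log|z|$. This proves the claim.

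The same bounds hold for $g$, and hence for $v=\Psi_m-g$.

Let $I_Nv$ be the tensor Chebyshev–Lobatto interpolant on each rectangle. Interpolation commutes with restriction to edges, so $I_Nv\in\mathcal V_N$. The Bernstein-ellipse estimate [23] bounds $v-I_Nv$, and each fixed derivative of it, by $Ce^{C|m|-cN}$.

The energy norm $\mathcal B(v-I_Nv,v-I_Nv)^{1/2}$ obeys a bound of the same form. The pole of $Q$ is harmless here, because $v-I_Nv$ vanishes on the axis for $m\ne0$.

By Eq. (14), $v_N$ is the $\mathcal B$-orthogonal projection of $v$ onto $\mathcal V_N$. Thus $\chi=v_N-I_Nv$ has energy norm at most that of $v-I_Nv$. Poincaré's inequality in $r$ then bounds $\chi$ in $L^2(\sin\theta\,dr\,d\theta)$.

By Markov's inequality, $|\chi|$ is at least half its maximum on a rectangle with sides $cN^{-2}$. This rectangle has weighted area at least $cN^{-6}$. Therefore

$$
\sup|\partial^k\chi|\le CN^{2k+3}\,\mathcal B(\chi,\chi)^{1/2}.
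$$

Decreasing $c$ absorbs the power of $N$ and proves Theorem 1. ∎

## Appendix C: Convergence of the reconstruction

Fix a real point $X_0$ near $X_p$, with $\alpha=\alpha(X_0)$ and $0<\zeta_0=\zeta(X_0)\le1/4$. To control derivatives, we work with complex $X$ in the polydisc of radius $c\alpha/L$ about $X_0$. Since $|\partial\zeta(X_0)|\le C\alpha$ and $\zeta_0\ge\alpha^2$, a small fixed $c$ ensures that

$$
|\zeta-\zeta_0|\le\zeta_0/(8L). \tag{C1}
$$

Steps 1–5 treat the fit to $F^{\rm c}+d$, where $d(\psi)$ is any square-integrable function.

### 1. The fit as a projection

For $y>0$, define $s$ by $2\cosh s=2+\zeta+y$ and ${\rm Re}\,s>0$. Summing a geometric series gives

$$
\Big[\frac1{y+\Gamma}\Big]_m=\frac{e^{-|m|s}}{2\sinh s},\qquad
\Big[\frac{\sin\psi}{y+\Gamma}\Big]_m=-\frac{\rm i}2\,{\rm sgn}(m)\,e^{-|m|s}. \tag{C2}
$$

The quotient $[\Gamma^j-(-y)^j]/(y+\Gamma)$ is a trigonometric polynomial of degree less than $j$. For $|m|>j$, inserting a factor $\Gamma^j$ in either bracket of Eq. (C2) therefore multiplies the result by $(-y)^j$.

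Set $f_p=0$ for $y>Y$, and define

$$
\mathcal A_p(y)=\sum_{j<n}A_{pj}(-y)^j,\qquad d\mu_0^\zeta=\frac{e^{-Ls}\,dy}{2\pi\sqrt y\,\sinh s},\qquad d\mu_1^\zeta=\frac{e^{-Ls}\,dy}{2\pi\sqrt y}.
$$

By Eqs. (8), (A2) and (C2), the conditions (15) are equivalent to

$$
\int_0^\infty(f_p-\mathcal A_p)\,\chi\,d\mu_p^\zeta+\ell_p(\chi)=0,\qquad p=0,1, \tag{C3}
$$

for every polynomial $\chi$ of degree less than $n$. Here

$$
\ell_0=\tfrac12\big([\chi(-\Gamma)d]_L+[\chi(-\Gamma)d]_{-L}\big),\qquad
\ell_1=\tfrac{\rm i}2\big([\chi(-\Gamma)d]_L-[\chi(-\Gamma)d]_{-L}\big).
$$

The integrals converge because $L\ge5n$. Since $|\Gamma|\le5$ for real $\psi$,

$$
|\ell_p(\chi)|\le\|d\|\sup_{|y|\le5}|\chi(y)|, \tag{C4}
$$

with the supremum taken over complex $y$.

Write $s_0$ and $\mu_p$ for the values at $\zeta_0$. The measures $\mu_p$ are positive, and we denote their $L^2$ norms by $\|\cdot\|_p$. In terms of $s_0\in(\alpha,\infty)$,

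$$
d\mu_0=\frac{e^{-Ls_0}ds_0}{\pi\sqrt y},\qquad d\mu_1=\sinh s_0\,d\mu_0,\qquad s_0^2-\alpha^2\le y\le s_0^2e^{s_0}. \tag{C5}
$$

The complex measures are close to these. With $x=\zeta+y$, we have $2\sinh s=\sqrt{x(4+x)}$ and $ds/dx=1/(2\sinh s)$. On the segment from $\zeta_0$ to $\zeta$, Eq. (C1) gives $|x|\ge\frac{39}{40}\zeta_0$ and $|4+x|\ge\max(4,|x|)$. Hence

$$
|s-s_0|\le\frac{\sqrt{\zeta_0}}{15L},\qquad\Big|\log\frac{\sinh s}{\sinh s_0}\Big|\le\frac1{7L}.
$$

It follows that

$$
\Big|\frac{d\mu^\zeta_p}{d\mu_p}-1\Big|\le\frac12,\qquad {\rm Re}\,s\ge\frac{s_0}2 . \tag{C6}
$$

In particular, ${\rm Re}\int|\chi|^2d\mu_p^\zeta\ge\frac12\|\chi\|_p^2$. The systems (16) are therefore nonsingular, and their inverses are holomorphic in $\zeta$.

### 2. Growth of polynomials

Let $h=(n/L)^2\le1/25$. For $0<y\le h$, Eq. (C5) gives $s_0\le\alpha+n/L\le7/10$, so $\sinh s_0<1$. Both measures thus have density at least $e^{-L\alpha-n}/(2\pi)$ with respect to $dy$ on this interval.

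Expand $\chi$ in Legendre polynomials on $[0,h]$. Laplace's integral gives $|{\rm P}_j(x)|\le(2|x|+1)^j$ for complex $x$. Consequently $|{\rm P}_j(2y/h-1)|\le(21/h)^j$ for $|y|\le5$. The Cauchy–Schwarz inequality then yields

$$
\sup_{|y|\le5}|\chi|\le n\Big(\frac{21}h\Big)^n\|\chi\|_{L^2(0,h)}\le C\Lambda\,e^{L\alpha/2}\|\chi\|_p,\qquad\Lambda=\Big(\frac{6L}n\Big)^{2n}. \tag{C7}
$$

The last step uses $21\sqrt e<36$.

### 3. Approximation on the cut

Let $T_p$ be the Taylor polynomial of $f_p$ at $y=0$, of degree $n-1$. Cauchy's estimate bounds its $j$th coefficient by $C(2Y)^{-j}$. This gives $|f_p-T_p|\le C(y/Y)^n$, both for $y\le Y$ and for $y>Y$.

By Eq. (C5),

$$
\int y^{2n}d\mu_p\le\int_0^\infty s^{4n-1}e^{-(L-2n-1/2)s}ds\le\frac{(4n-1)!}{(L/2)^{4n}}\le C\Big(\frac{3n}L\Big)^{4n},
$$

where we used Stirling's bound and $8/e<3$. Therefore

$$
\|f_p-T_p\|_p\le C\Theta,\qquad\Theta=\Big(\frac{3n}{L\sqrt Y}\Big)^{2n}. \tag{C8}
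$$

### 4. Error of the fit

In Eq. (C3), take the polynomial $\chi$ that equals $\overline{\mathcal A_p-T_p}$ for real $y$. Equations (C4), (C6) and (C7) give

$$
\tfrac12\|\mathcal A_p-T_p\|_p\le\tfrac32\|f_p-T_p\|_p+C\Lambda e^{L\alpha/2}\|d\| .
$$

Hence

$$
\|f_p-\mathcal A_p\|_p\le4\|f_p-T_p\|_p+C\Lambda e^{L\alpha/2}\|d\| . \tag{C9}
$$

### 5. Error in the tail

For $|m|>m_{\max}\ge L$, Eq. (C2) gives

$$
[F^{\rm c}-A\Gamma^{-1/2}]_m=\sum_{p=0}^1(-{\rm i}\,{\rm sgn}\,m)^p\int(f_p-\mathcal A_p)\,e^{-(|m|-L)s}\,d\mu_p^\zeta .
$$

For each integer $b\ge0$, Eqs. (C5) and (C6) imply

$$
\sum_{|m|>L}m^{2b}\big|e^{-(|m|-L)s}\big|^2\le CL^{2b}s_0^{-2b-1},
$$

$$
\int s_0^{-2b-1}d\mu_p\le Ce^{-L\alpha}\int_\alpha^\infty\frac{s^{-2b-1}\,ds}{\sqrt{s^2-\alpha^2}}\le Ce^{-L\alpha}\alpha^{-2b-1}.
$$

Apply Minkowski's inequality to the sum over $m$, and then the Cauchy–Schwarz inequality to the integral. The result is

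$$
\Big(\sum_{|m|>m_{\max}}m^{2b}\big|[F^{\rm c}-A\Gamma^{-1/2}]_m\big|^2\Big)^{1/2}\le CL^b\alpha^{-b-1/2}e^{-L\alpha/2}\sum_p\|f_p-\mathcal A_p\|_p . \tag{C10}
$$

The factor $e^{-L\alpha/2}$ cancels the exponential in Eq. (C9).

Let $\Pi$ be the projection onto $|m|>m_{\max}$. Let $\mathcal T$ be the linear map that takes a function to the tail $\Pi(A\Gamma^{-1/2})$ of its fit. Taking first $d=0$ and then $f_p=0$ in Eqs. (C8)–(C10), we obtain

$$
\begin{aligned}
\|\partial_\psi^b(\Pi-\mathcal T)F^{\rm c}\|&\le C\,\Theta\,L^b\alpha^{-b-1/2},\\
\|\partial_\psi^b\mathcal Td\|&\le C\Lambda\,L^b\alpha^{-b-1/2}\|d\| .
\end{aligned} \tag{C11}
$$

### 6. Derivatives in $X$

The function $\partial_\psi^b(\Pi-\mathcal T)F^{\rm c}$ and the operator $\partial_\psi^b\mathcal T$ are holomorphic in $X$ on the polydisc, and Eq. (C11) holds throughout it. By Cauchy's estimate, each $X$ derivative at $X_0$ costs at most a factor $CL/\alpha$.

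The map $\mathcal T$ involves only modes with $|m|>L-n$, so $\mathcal TE=\mathcal TE^>$. Linearity now gives

$$
F-\hat F=(\Pi-\mathcal T)F^{\rm c}+\Pi E^>-e-\mathcal T(E^>+e).
$$

Differentiate this identity $k$ times at $X_0$. The first term is bounded by $C\Theta L^k\alpha^{-k-1/2}$. The next two are bounded by $C\eta_kL^k\alpha^{-k}$, because $e$ has degree less than $2L$. By Leibniz's rule and Eq. (C11), the last is bounded by $C\Lambda\eta_kL^k\alpha^{-k-1/2}$. Only real derivatives of $E$ and $e$ are used here, so neither needs to be analytic.

Adding these bounds proves Theorem 2. ∎

## References

[1] L. Barack and A. Pound, Rep. Prog. Phys. **82**, 016904 (2019).

[2] J. Miller, B. Wardell and A. Pound, *Second-order perturbation theory: the problem of infinite mode coupling*, arXiv:1608.06783.

[3] R. Panosso Macedo, P. Bourg, A. Pound and S. D. Upton, *Multi-domain spectral method for self-force calculations*, arXiv:2404.10083.

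[4] L. Barack and D. A. Golbourn, arXiv:0705.3620.

[5] S. R. Dolan and L. Barack, arXiv:1010.5255.

[6] T. Osburn and N. Nishimura, Phys. Rev. D **106**, 044056 (2022).

[7] P. Bourg, A. Pound, S. D. Upton and R. Panosso Macedo, arXiv:2404.10082.

[8] N. L. Vu et al., *Self-force calculations with numerical relativity methods*, arXiv:2606.04998.

[9] T. Osburn, B. Wardell and E. Battaglia, arXiv:2608.07934; N. Nishimura et al., arXiv:2611.05259.

[10] B. Leather et al., *Kerr metric perturbations for second-order self-force theory*, arXiv:2611.03888.

[11] B. Leather et al., *Second-order Teukolsky calculations for nonspinning, quasicircular binaries*, arXiv:2609.08995.

[12] *Multi-domain spectral method for Kerr spacetimes: a hyperboloidal Teukolsky m-mode solver for self-force computations*, arXiv:2611.03870.

[13] J. Hadamard, *Lectures on Cauchy's Problem in Linear Partial Differential Equations* (Yale University Press, 1923).

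[14] I. N. Vekua, *New Methods for Solving Elliptic Equations* (North-Holland, 1967); P. R. Garabedian, *Partial Differential Equations* (Wiley, 1964), Ch. 5.

[15] K. S. Eckhoff, Math. Comp. **64**, 671 (1995).

[16] T. A. Driscoll and B. Fornberg, Numer. Algorithms **26**, 77 (2001).

[17] D. Batenkov, Math. Comp. **84**, 2329 (2015).

[18] D. Gottlieb and C.-W. Shu, SIAM Rev. **39**, 644 (1997).

[19] S. Detweiler and B. F. Whiting, Phys. Rev. D **67**, 024025 (2003); E. Poisson, A. Pound and I. Vega, Living Rev. Relativ. **14**, 7 (2011).

[20] B. Guo and I. Babuška, Comput. Mech. **1**, 21 (1986).

[21] C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).

[22] F. G. Friedlander, *The Wave Equation on a Curved Space-Time* (Cambridge University Press, 1975); P. Günther, *Huygens' Principle and Hyperbolic Equations* (Academic Press, 1988).

[23] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).
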